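# An elementary proof of the Guest–Otofuji correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guest and Otofuji showed that certain global solutions of the tt\*-Toda equations correspond, through their Stokes data, to positive energy representations of $\widehat{\mathfrak{sl}}_{n+1}\mathbb C$. Their argument quotes the classification of global solutions and the computation of their Stokes data. We give a short proof of the whole correspondence, including both inputs, by elementary arguments about ordinary differential equations.

## 1. The theorem

Let $n\ge1$ and $r=n+1$. Let $\mathfrak h$ be the Euclidean space of real traceless matrices $v=\operatorname{diag}(v_0,\dots,v_n)$, with indices taken modulo $r$. Define $\alpha_0,\dots,\alpha_n\in\mathfrak h$ by
$$\alpha_i(v)=\langle\alpha_i,v\rangle=v_{i-1}-v_i .$$
They span $\mathfrak h$ and sum to zero. Let $\epsilon_1,\dots,\epsilon_n$ be the basis dual to $\alpha_1,\dots,\alpha_n$, and let $\rho=\sum\epsilon_i=\operatorname{diag}(\frac n2,\frac n2-1,\dots,-\frac n2)$. We write $\mathrm i=\sqrt{-1}$, and $\omega^c=e^{2\pi\mathrm i c/r}$ for a number or matrix $c$.

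The Weyl alcove and the set of dominant weights are
$$\mathcal A=\Big\{\sum_{i=1}^n c_i\epsilon_i:\ c_i\ge0,\ \sum_{i=1}^n c_i\le1\Big\},\qquad P_+=\sum_{i=1}^n\mathbb Z_{\ge0}\,\epsilon_i .$$
The irreducible positive energy representations $L(\Lambda,k)$ of $\widehat{\mathfrak{sl}}_r\mathbb C$ of level $k$, with lowest energy zero, are parametrized by $\Lambda\in P_k=P_+\cap k\mathcal A$ [PS, Ch. 9].

A *global solution* is a smooth map $w:\mathbb C^*\to\mathfrak h$ that depends only on $|t|$ and satisfies
$$2(w_i)_{t\bar t}=e^{2(w_i-w_{i-1})}-e^{2(w_{i+1}-w_i)} .\tag{1}$$
No growth condition is imposed. We say that $w$ has *exponent* $m$ if $w/\log|t|\to-m$ as $t\to0$. The tt\*-Toda equations are (1) together with $w_i+w_{n-i}=0$.

Given real $k_0,\dots,k_n\ge-1$ with $N=\sum(k_i+1)>0$, put $\eta(z)=\sum z^{k_i}E_{i,i-1}$, where the $E_{i,j}$ are the matrix units. Define $m\in\mathfrak h$ by
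$$1+\alpha_i(m)=\frac rN(k_i+1)\qquad(0\le i\le n).\tag{2}$$
For fixed $N$, this identifies the matrices $\eta$ with the points of the simplex
$$\Delta=\{m\in\mathfrak h:\ 1+\alpha_i(m)\ge0\text{ for }0\le i\le n\}.$$
As in [GO, §2], the solution *given by* $\eta$ is the global solution with exponent $m$. Its existence and uniqueness are part of what we prove.

Both $w$ and $\eta$ define a linear equation with an irregular singularity. Its Stokes data are encoded in a matrix $M\in \mathrm{SL}_r\mathbb C$, called $M^{(0)}$ in [GO]. We recall the definition in §4.

**Theorem** (Guest–Otofuji [GO, Theorem 4.4 and Corollary 4.5]). *Fix an integer $k\ge0$ and put $N=k+r$. For nonnegative integers $k_0,\dots,k_n$ with sum $k$, define $m$ by (2), and put*
$$\xi=\frac{m+\rho}{r},\qquad \Lambda=\sum_{i=1}^nk_i\epsilon_i .$$

**(a)** *The point $\xi$ lies in $\frac1NP_+$ and in the interior of $\mathcal A$, and $N\xi=\Lambda+\rho\in P_k+\rho$.*

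**(b)** *Exactly one global solution $w$ has exponent $m$. Its matrix $M$ equals that of $\eta$ and is conjugate to $e^{2\pi\mathrm i\xi}$.*

**(c)** *As $(k_0,\dots,k_n)$ varies, the assignments*
$$w\longmapsto M\longmapsto L(\Lambda,k)$$
*are bijections between these solutions, their Stokes data, and the irreducible positive energy representations of level $k$. The condition $w_i+w_{n-i}=0$ for all $i$ is equivalent to $k_i=k_{n+1-i}$ for $1\le i\le n$.*

The level must be fixed, since every tuple with $k_0=\dots=k_n$ gives $w=0$.

## 2. Earlier proofs and what is new

Part (a) is a short calculation in [GO], and we keep it. The difficulty lies in three results that [GO] quotes.

1. **Classification of global solutions.** Guest–Lin [GL] and Guest–Its–Lin [GIL1] treated two unknown functions by monotone iteration. Mochizuki [Mo] treated all $n$, without assuming radial symmetry, by the Kobayashi–Hitchin correspondence for wild harmonic bundles. Guest–Its–Lin [GIL4, §10] later proved existence and uniqueness for all $n$ by variational and maximum principle arguments for the PDE.

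2. **Structure of the Stokes factors.** Mochizuki [Mo, Proposition 4.21] identified their entries by computing a characteristic polynomial. Guest–Ho [GH1, GH2] used the theories of Kostant and Steinberg. Explicit formulas, with separate cases for the parity of $n$, are in [GIL4].

3. **The eigenvalues of $M$.** In [GIL3, GH2, GIL4], a loop group Iwasawa factorization transfers this problem from $w$ to $\eta$. Mochizuki uses limit mixed twistor structures.

The most direct earlier treatment for all $n$ that I know is [GIL4]. The recent papers [GH3, Ha] quote these results from the sources above.

**What is new is the proof.** It replaces the three inputs as follows.

1. A convex minimization on an interval produces solutions. One monotonicity identity, (4) below, shows that their limit has the prescribed exponent.
2. Following one solution through successive sectors gives all Stokes factors by a telescoping sum.
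3. On the unit circle, the linear equation of $w$ converges to a constant diagonal equation as $t\to0$. This gives the eigenvalues of $M$ directly.

The proof uses no harmonic bundles, loop group factorizations, Riemann–Hilbert problems, special functions or Steinberg cross-sections. It treats all $n$ and all $m\in\Delta$, including the boundary, without case distinctions. Besides textbook analysis and the parametrization of representations stated above, we quote only the classical existence theorem for sectorial solutions, which is needed to define Stokes data.

Several ingredients have precedents.

- Lemma 1 is a Keller–Osserman estimate [Ke, Os], and (4) with $m=0$ is the usual Pohozaev identity.
- The Lax pair is the standard one [Du, GIL4]. Evaluating conserved monodromy in a limit is a standard device of isomonodromy theory; compare [FIKN, GIL1].
- Recurrences among rotated solutions go back to Sibuya [Si] and are basic to the ODE/IM correspondence [DDT]. For the equation of $\eta$, a cyclic vector is obtained from a Mellin–Barnes integral in [GIL4, Ha].

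We do not reprove the connection matrices or the finer asymptotics in [GIL4]. They are not part of the theorem.

## 3. Global solutions

**Proposition A.** *Every global solution has an exponent in $\Delta$. Every $m\in\Delta$ is the exponent of exactly one global solution.*

Let $\tau=\log|t|$, with a dot denoting $d/d\tau$. Put
$$p=-\dot w,\qquad a_i=e^{\tau-\alpha_i(w)},\qquad V=\sum_{i=0}^n a_i^2 .$$
For fixed $\tau$, the function $V$ is strictly convex in $w\in\mathfrak h$. Since $\ddot w=4e^{2\tau}w_{t\bar t}$, equation (1) reads $\ddot w=\nabla_wV$. Hence
$$\dot p=2\sum_i a_i^2\alpha_i,\qquad \dot a_i=(1+\alpha_i(p))\,a_i .\tag{3}$$

For any constant $m\in\mathfrak h$, set $H_m=\frac12|p-m|^2-V$. By (3),
$$\dot H_m=2\sum_i a_i^2\big(\alpha_i(p-m)-1-\alpha_i(p)\big)=-2\sum_i(1+\alpha_i(m))\,a_i^2 .\tag{4}$$
Thus $H_m$ is nonincreasing whenever $m\in\Delta$.

If $u=w-\tilde w$ is the difference of two solutions, convexity of $V$ gives
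$$\frac{d^2}{d\tau^2}\frac{|u|^2}{2}=|\dot u|^2+\langle u,\nabla V(w)-\nabla V(\tilde w)\rangle\ge|\dot u|^2,\tag{5}$$
with strict inequality where $u\ne0$. Note that $\tilde w=0$ is a solution.

**Lemma 1.** *There is $C=C(n)$ such that every solution on $[\tau_0-1,\tau_0+1]$ satisfies*
$$|w(\tau_0)|\le C\big(1+\max(0,-\tau_0)\big).$$

*Proof.* Put $b_i=e^{-2\alpha_i(w)}$ and $G=\sum b_i-r$. Since $\prod b_i=1$, we have $G\ge0$ and $\min b_i\le1$. Therefore
$$G\le r(\max b_i-\min b_i)\le r\sum_i|b_{i+1}-b_i| .$$
Differentiate $G$ twice and discard the nonnegative terms $4b_i\alpha_i(\dot w)^2$. With $\kappa=4r^{-3}e^{2\tau_0-2}$, Cauchy–Schwarz gives
$$\ddot G\ge-2\sum_i b_i\alpha_i(\ddot w)=4e^{2\tau}\sum_i(b_{i+1}-b_i)^2\ge\kappa G^2 .$$

The function $\beta=24\kappa^{-1}(1-(\tau-\tau_0)^2)^{-2}$ satisfies $\ddot\beta\le\kappa\beta^2$ and tends to infinity at both ends of the interval. At a positive maximum of $G-\beta$ we would have
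$$0\ge\ddot G-\ddot\beta\ge\kappa(G^2-\beta^2)>0 .$$
So $G(\tau_0)\le24/\kappa$, and for each $i$,
$$-2\alpha_i(w(\tau_0))\le\log\big(r+6r^3e^{2-2\tau_0}\big).$$
The $\alpha_i$ sum to zero and span $\mathfrak h$, so these one-sided bounds imply the lemma. ∎

**Lemma 2.** *For a global solution, as $\tau\to-\infty$, we have $V\to0$, and $p$ converges to a point $m\in\Delta$. In particular, $w$ has exponent $m$.*

*Proof.* By (4), $\dot H_0=-2V$. So $H_0$ has a limit in $(-\infty,+\infty]$ as $\tau\to-\infty$. By (5) with $\tilde w=0$,
$$\frac{d^2}{d\tau^2}|w|^2\ge2|p|^2\ge4H_0 .$$
An infinite limit would force $|w|^2/\tau^2\to\infty$, contrary to Lemma 1. The limit is therefore finite, and $\int_{-\infty}^0V\,d\tau<\infty$.

By (3), $p$ now has a limit $m$. Then $V=\frac12|p|^2-H_0$ also has a limit, which is zero by integrability. Finally, $(\log a_i)/\tau\to1+\alpha_i(m)$. This limit is nonnegative because $a_i\to0$. ∎

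*Proof of Proposition A.* Lemma 2 proves the first assertion.

*Uniqueness.* Suppose $w$ and $\tilde w$ have the same exponent. Put $u=w-\tilde w$ and $g=\sqrt{1+|u|^2}$. Since $|\dot g|\le|\dot u|$, inequality (5) gives
$$g\ddot g=\frac{d^2}{d\tau^2}\frac{|u|^2}{2}-\dot g^2\ge0,$$
with strict inequality where $u\neq0$. Moreover, $g=o(|\tau|)$ at $-\infty$ by hypothesis, and $g$ is bounded at $+\infty$ by Lemma 1. A convex function with these properties is constant. Hence $u=0$.

*Existence.* Fix $m\in\Delta$. For $R>1$, minimize
$$\int_{-R}^R\Big(\tfrac12|\dot w+m|^2+V\Big)\,d\tau$$
over $w\in H^1([-R,R],\mathfrak h)$ with $w(R)=0$. Since $V\geq 0$, a minimizing sequence is bounded in $H^1$. A subsequence converges weakly and uniformly, and its limit $w_R$ is a minimizer.

The minimizer solves $\ddot w=\nabla V$ with the natural boundary condition $p(-R)=m$. Thus $H_m(-R)<0$. Since $H_m$ is nonincreasing,
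$$|p-m|^2\le2V\tag{6}$$
throughout $[-R,R]$.

On each compact interval, Lemma 1 bounds $w_R$ uniformly for large $R$. Then (6) bounds $\dot w_R$, and the equation bounds $\ddot w_R$. By Arzelà–Ascoli, along some sequence $R\to\infty$ the $w_R$ converge in $C^1_{\rm loc}$ to a global solution, which satisfies (6) on $\mathbb R$. By Lemma 2, $V\to0$ at $-\infty$. So (6) gives $p\to m$. ∎

## 4. The Stokes factors

Consider the equation
$$\lambda\frac{dy}{d\lambda}=B(\lambda)y,\qquad B(\lambda)=-\lambda^{-1}A+p+\delta\lambda A^{\mathsf T},\tag{7}$$
where $A=\sum a_iE_{i-1,i}$ with all $a_i>0$, and where $p\in\mathfrak h$ and $\delta\in\{0,1\}$. Solutions are taken on the universal cover of $\mathbb C^*$. There are two cases of interest.

- **The equation of $w$.** Here $\delta=1$, and $a_i,p$ are as in §3, evaluated at $t=e^\tau$.
- **The equation of $\eta$.** Here $\delta=0$, $p=m$ and $A=\frac rNz\,\eta(z)^{\mathsf T}$, with $z>0$.

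These are the equations of the connections $\hat\alpha$ and $\hat\omega$ of [GO], written out in [GIL4, §3]. Complex values of $t$ or $z$ reduce to positive ones by a rotation of $\lambda$ and a constant diagonal change of basis.

### Symmetry

Put $D=\omega^\rho$. Then $DAD^{-1}=\omega A$ and $DA^{\mathsf T}D^{-1}=\omega^{-1}A^{\mathsf T}$. It follows that
$$(Ty)(\lambda)=D\,y(\omega\lambda)$$
defines an automorphism of the solution space of (7). Here multiplication by $\omega$ adds $2\pi/r$ to $\arg\lambda$.

Let $x=(\prod a_i)^{1/r}$, and choose a positive vector $f_0$ with $Af_0=xf_0$. For $j\in\mathbb Z$, put $f_j=D^{-j}f_0$. Then
$$Af_j=x\omega^jf_j,\qquad f_{j+r}=(-1)^nf_j .$$
The matrix $p$ commutes with $D$, which permutes the lines $\mathbb Cf_j$ cyclically. So the diagonal entries of $p$ in the basis $f_0,\dots,f_n$ are all equal. They vanish because $\operatorname{tr}p=0$.

### Definition of the Stokes data

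We use the following classical theorem ([BJL]; [FIKN, Ch. 1]).

> Consider $y'=(-\lambda^{-2}A+\lambda^{-1}p+h(\lambda))y$, with $h$ holomorphic at $0$. Suppose $A$ has distinct eigenvalues $u_j$ with eigenvectors $f_j$, and $p$ has zero diagonal in this basis. Call $\theta$ *singular* if $(u_i-u_j)e^{-\mathrm i\theta}$ is real and negative for some $i,j$. Let $(\theta,\theta')$ be a nonempty open interval containing no singular direction. Then for each $j$ there is a unique solution $y_j$ such that $e^{-u_j/\lambda}y_j\to f_j$ as $\lambda\to0$ in closed subsectors of $\theta-\frac\pi2<\arg\lambda<\theta'+\frac\pi2$. These solutions form a basis.

Put $\theta_l=\pi l/r-\pi/2$ for $l\in\mathbb Z$. The identity
$$\omega^{j+d}-\omega^j=-2\sin(\pi d/r)\,e^{\mathrm i\theta_{2j+d}}\qquad(1\le d\le n)\tag{8}$$
shows that every singular direction of (7) is some $\theta_l$. So for all $j,l\in\mathbb Z$ there is a unique solution $y_j^l$ with
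$$e^{-x\omega^j/\lambda}\,y_j^l\to f_j\quad\text{in}\quad S_l=\{\theta_l-\tfrac\pi2<\arg\lambda<\theta_{l+1}+\tfrac\pi2\}.$$
Uniqueness gives
$$y_{j+r}^l=(-1)^ny_j^l,\qquad Ty_j^l=y_{j-1}^{l-2}.\tag{9}$$

Let $Y_l=(y_0^l,\dots,y_n^l)$. The *Stokes factors* $Q_l$ are defined by $Y_{l-1}=Y_lQ_l$. Fix an initial sector $S_{l_0}$, and let $M$ be the matrix of $T$ in the basis $Y_{l_0}$. By (9),
$$M=Q_{l_0}Q_{l_0-1}\hat\Pi,\qquad \hat\Pi=\sum_{j=1}^nE_{j-1,j}+(-1)^nE_{n,0}.$$
This is the matrix $M^{(0)}$, normalized as in [GO]. Other choices of sector or eigenbasis conjugate it. In the notation of [GIL4, GH3], it is conjugate to $\omega^{n/2}Q^{(0)}_1Q^{(0)}_{1+1/r}\Pi$.

### Computation

**Proposition B.** *Write $\det(X-M)=\sum_{d=0}^r(-1)^ds_dX^{r-d}$. Then*
$$y_j^{l-1}=\begin{cases}y_j^l+(-1)^{d-1}s_d\,y_{j+d}^l&\text{if } l-2j\equiv d \pmod{2r},\ 1\le d\le n,\\[2pt] y_j^l&\text{otherwise.}\end{cases}$$
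*In particular, the characteristic polynomial of $M$ determines every $Q_l$, and hence $M$ itself. Moreover, $M$ has a cyclic vector.*

*Proof.* Expand $y_j^{l-1}=\sum_{d=0}^n\gamma_d\,y_{j+d}^l$, and compare asymptotics in the half-plane
$$S_{l-1}\cap S_l=\{|\arg\lambda-\theta_l|<\pi/2\}.$$
Since $f_j,\dots,f_{j+n}$ is a basis, we get $\gamma_0=1$, and
$$\gamma_d\,e^{x(\omega^{j+d}-\omega^j)/\lambda}\to0\qquad(1\le d\le n)$$
along every ray of this half-plane. By (8), $\gamma_d=0$ unless $l\equiv2j+d\pmod{2r}$. When this congruence holds, (9) shows that $\gamma_d$ depends only on $d$. Call it $\sigma_d$. It remains to identify $\sigma_d$ and to find a cyclic vector.

Follow the single column $v_l=y_0^l$. By (9), $y_j^l=T^{-j}v_{l-2j}$. None of $0,-1,\dots,-r$ is congruent modulo $2r$ to one of $1,\dots,n$. Hence
$$v:=v_0=v_{-1}=\dots=v_{-r-1}.$$
For $1\le d\le n$ we therefore have
$$v_{d-1}-v_d=\sigma_d\,y_d^d=\sigma_dT^{-d}v_{-d}=\sigma_dT^{-d}v.\tag{10}$$
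Also, since $n-2r=-r-1$,
$$v_n=(-1)^ny_r^n=(-1)^nT^{-r}v .$$
Sum (10) over $d$ and apply $T^r$. The result is
$$\Big(T^r-\sum_{d=1}^n\sigma_dT^{r-d}+(-1)^r\Big)v=0.\tag{11}$$

By (10), every $v_l$ with $|l|\le n$ lies in $\mathbb C[T^{-1}]v=\mathbb C[T]v$. So does the basis $y_j^n=T^{-j}v_{n-2j}$, where $0\le j\le n$. Thus $v$ is a cyclic vector. The monic polynomial of degree $r$ in (11) must then be the characteristic polynomial of $T$. This gives $\sigma_d=(-1)^{d-1}s_d$. ∎

## 5. The eigenvalues of $M$

**Proposition C.** *Let $m\in\Delta$. Let $w$ be the global solution with exponent $m$, and let $\eta$ satisfy (2). For the equation of $w$ at any $t$, and for the equation of $\eta$ at any $z$,*
$$\det(X-M)=\det(X-\omega^{m+\rho}).$$
*Consequently, by Proposition B, all these equations have the same Stokes factors and the same matrix $M$.*

*Proof.* For $R>0$, let $U$ be the transport matrix of (7) along the arc from $R$ to $\omega R$. That is, $U=\Phi(2\pi/r)$, where
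$$\frac{d\Phi}{d\phi}=\mathrm i\,B(Re^{\mathrm i\phi})\,\Phi,\qquad\Phi(0)=I .$$
If we identify a solution with its value at $\lambda=R$, then $T$ has matrix $DU$. So $DU$ is conjugate to $M$.

In any limit in which $B\to m$ uniformly on the arc, we have $DU\to D\omega^m=\omega^{m+\rho}$. It suffices to find such a limit along which the conjugacy class of $T$ stays fixed.

For the equation of $\eta$, let $R\to\infty$. Then $B=m-\lambda^{-1}A\to m$, and $T$ does not depend on $R$.

For the equation of $w$, take $R=1$ and let $\tau\to-\infty$. Lemma 2 gives $A\to0$ and $p\to m$, so $B\to m$ on the arc. To see that the conjugacy class is fixed, write (3) as
$$\dot A=A+[p,A],\qquad\dot p=2[A,A^{\mathsf T}].$$
Put $K=\lambda^{-1}A+\lambda A^{\mathsf T}$. Comparing powers of $\lambda$ gives
$$\dot B-\lambda\,\partial_\lambda K=[K,B].$$
So the equations $\lambda\partial_\lambda y=By$ and $\dot y=Ky$ are compatible. Their joint solutions, for $\tau\in\mathbb R$ and $\lambda$ in the universal cover, form a space of dimension $r$. The operator $T$ preserves this space, because $DK(\omega\lambda)D^{-1}=K(\lambda)$. Restriction to any fixed $\tau$ is an isomorphism onto the solution space of (7), and it commutes with $T$. Hence the conjugacy class of $T$ is independent of $\tau$. ∎

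## 6. Proof of the theorem

For any $m\in\Delta$, put $\xi=(m+\rho)/r$ and $c_i=(1+\alpha_i(m))/r$. Then
$$c_i\ge0,\qquad\sum_{i=0}^nc_i=1,\qquad\xi=\sum_{i=1}^nc_i\epsilon_i .$$
So $c_0,\dots,c_n$ are the barycentric coordinates of $\xi$ in $\mathcal A$. Equivalently, $c_1,\dots,c_n,c_0$ are the successive gaps in
$$\xi_0\ge\xi_1\ge\dots\ge\xi_n\ge\xi_0-1.\tag{12}$$

**(a)** Equation (2) says that $c_i=(k_i+1)/N$. These numbers are positive, so $\xi$ is interior to $\mathcal A$. Also
$$N\xi=\sum_{i=1}^n(k_i+1)\epsilon_i=\Lambda+\rho\in P_+ .$$
Finally, $\Lambda\in P_k$ because $\sum_{i=1}^nk_i=k-k_0\le k$.

**(b)** Proposition A gives the unique solution $w$. By Proposition C, its matrix $M$ equals that of $\eta$ and has eigenvalues $e^{2\pi\mathrm i\xi_j}$. These are distinct, since all gaps in (12) are positive. So $M$ is conjugate to $e^{2\pi\mathrm i\xi}$.

**(c)** We first show that $M$ determines $\xi$. List all real numbers $q$ for which $e^{2\pi\mathrm iq}$ is an eigenvalue of $M$, in nonincreasing order and with multiplicity. By (12), $(\xi_0,\dots,\xi_n)$ is a block of $r$ consecutive terms of this list. Moving a block one place forward lowers its sum by $1$. Thus $\xi$ is the unique block with sum zero.

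It follows that $M$ determines $m$, and hence $w$ and $\Lambda=N\xi-\rho$. Conversely, each $\Lambda\in P_k$ comes from exactly one tuple $(k_0,\dots,k_n)$, since $k_0=k-\sum_{i\ge1}k_i$. This tuple determines $m$, $w$ and $M$. So both assignments are bijections.

For the last assertion, define an involution of $\mathfrak h$ by $(v^*)_i=-v_{n-i}$. It is an isometry with $\alpha_i(v^*)=\alpha_{r-i}(v)$, so it preserves $V$. Thus $w^*$ is the global solution with exponent $m^*$. By uniqueness, $w^*=w$ if and only if $m^*=m$. By (2), this holds if and only if $k_i=k_{r-i}$ for $1\le i\le n$. ∎

The same argument identifies which global solutions occur at a given level.

**Corollary.** *A global solution occurs in the level $k$ correspondence if and only if $M^{k+n+1}$ is a scalar matrix.*

*Proof.* Put $N=k+r$. By (2), a solution occurs exactly when every $Nc_i$ is a positive integer. The ratios of cyclically consecutive eigenvalues of $M$ are $e^{2\pi\mathrm ic_i}$. So if the solution occurs, $M^N$ is scalar by (b).

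Conversely, suppose $M^N$ is scalar. Then every $Nc_i$ is an integer, and $M$ is diagonalizable. Since $M$ has a cyclic vector, its eigenvalues are distinct. Hence every $c_i$ is positive. ∎

## References

[BJL] W. Balser, W. B. Jurkat, D. A. Lutz, *Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations*, J. Math. Anal. Appl. 71 (1979), 48–94.

[DDT] P. Dorey, C. Dunning, R. Tateo, *Differential equations for general SU(n) Bethe ansatz systems*, J. Phys. A 33 (2000), 8427–8441.

[Du] B. Dubrovin, *Geometry and integrability of topological-antitopological fusion*, Comm. Math. Phys. 152 (1993), 539–564.

[FIKN] A. S. Fokas, A. R. Its, A. A. Kapaev, V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, Amer. Math. Soc., 2006.

[GH1] M. A. Guest, N.-K. Ho, *A Lie-theoretic description of the solution space of the tt\*-Toda equations*, Math. Phys. Anal. Geom. 20 (2017), article 24.

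[GH2] M. A. Guest, N.-K. Ho, *Kostant, Steinberg, and the Stokes matrices of the tt\*-Toda equations*, Selecta Math. 25 (2019), article 50.

[GH3] M. A. Guest, N.-K. Ho, *Geometry of the tt\*-Toda equations I: universal centralizer and symplectic groupoids*, arXiv:2604.04358.

[GIL1] M. A. Guest, A. R. Its, C.-S. Lin, *Isomonodromy aspects of the tt\* equations of Cecotti and Vafa I. Stokes data*, Int. Math. Res. Not. (2015), 11745–11784.

[GIL3] M. A. Guest, A. R. Its, C.-S. Lin, *Isomonodromy aspects of the tt\* equations of Cecotti and Vafa III. Iwasawa factorization and asymptotics*, Comm. Math. Phys. 374 (2020), 923–973.

[GIL4] M. A. Guest, A. R. Its, C.-S. Lin, *The tt\*-Toda equations of $A_n$ type*, arXiv:2302.04597.

[GL] M. A. Guest, C.-S. Lin, *Nonlinear PDE aspects of the tt\* equations of Cecotti and Vafa*, J. reine angew. Math. 689 (2014), 1–32.

[GO] M. A. Guest, T. Otofuji, *Positive energy representations of affine algebras and Stokes matrices of the affine Toda equations*, arXiv:2109.00765.

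[Ha] Y. Hateruma, *Distinguished bases and the braid group action for solutions of the tt\*-Toda equations*, arXiv:2610.14078.

[Ke] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957), 503–510.

[Mo] T. Mochizuki, *Harmonic bundles and Toda lattices with opposite sign*, arXiv:1301.1718; Part II, Comm. Math. Phys. 328 (2014), 1159–1198. Numbering refers to the arXiv version.

[Os] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957), 1641–1647.

[PS] A. Pressley, G. Segal, *Loop Groups*, Oxford Univ. Press, 1986.

[Si] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient*, North-Holland, 1975.
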